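\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Gk}{\mathcal{G}_\kappa}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The Exact Angle of Analyticity in Weighted $L_1$-Spaces]{Analytic Semigroups in Weighted $L_1$-Spaces on the Half-Line: the Exact Angle for Arbitrary Coefficients and Weights}
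\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the operator
$$
\cA f:=\frac1\rho\big((\sigma f')'-qf\big)\quad\text{on }(0,\infty),
$$
with $\rho>0$, $1/\sigma>0$, and $q$ merely locally integrable, all weights $w$ are determined for which a realization generates a bounded and positive analytic semigroup in $L_1((0,\infty),w\,\rd x)$, or in $L_p((0,\infty),w\,\rd x)$. The exact angle of the smallest such semigroup is found. Every angle up to $\pi/2$ occurs, already for $\rho^{-1}(\rho f')'$ in $L_1((0,\infty),\rho\,\rd x)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\rho$, $\sigma$, $q$, and $w$ be real-valued measurable functions on $(0,\infty)$ with
\begin{equation}\label{coef}
\rho,\sigma,w>0\ \text{ a.e.},\qquad \rho,\ 1/\sigma,\ q,\ w\in L_{1,loc}((0,\infty)),
\end{equation}
and consider the differential operator
\begin{equation*}
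\cA f:=\frac1\rho\big((\sigma f')'-qf\big),
\end{equation*}
acting on the set $\mathcal{W}$ of all $f$ such that $f$ and $\sigma f'$ are locally absolutely continuous on $(0,\infty)$. Any operator $a_2f''+a_1f'+a_0f$ with continuous real coefficients and $a_2>0$ has this form, however it behaves at $0$ and $\infty$. We work in the complex space
\begin{equation*}
X:=L_p((0,\infty),w\,\rd x),\qquad p\in[1,\infty),
\end{equation*}
our main interest being $p=1$. A \emph{realization} of $\cA$ is its restriction to any subspace of $D_{\max}:=\{f\in X\cap\mathcal{W}\,|\,\cA f\in X\}$.

Guidotti, Lauren\c{c}ot, and Walker \cite{GLW} study the Bessel operator
$$
\Gk f:=x^{-\kappa}(x^\kappa f')'
$$
for $p=1$ and $w=x^m$. If $\kappa<1$ and $\kappa-2<m\le1$, then \cite[Theorem~1.1]{GLW} provides a realization that generates a bounded and positive analytic semigroup of angle $\pi/2$, contractive for $m>\kappa$, and describes its domain in three separate cases. Isometries carry this result over to $x^\alpha(f''+af'/x+bf/x^2)$. The choice $p=1$ is dictated by growth-fragmentation models with size diffusion, in which the norm is the total mass. For $p\in(1,\infty)$, these operators are treated in \cite{MOSS,MNS1,MNS2}, and \cite{MOSS} contains sharp parameter ranges. All these works use the power form of the coefficients. For other coefficients, there are sufficient conditions for analyticity, based on Gaussian bounds \cite{Ouh} or on regularity and growth assumptions \cite{FGGR,FL,Met}. Analyticity in $L_1$ may also fail; see \cite{Per} for recent examples and further references.

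Assuming nothing but \eqref{coef}, we give a necessary and sufficient condition for generation, identify the domain, and determine the angle. Some notation is needed. Let $\cJ$ be the family of intervals $J=(c,d)$ with $0<c<d<\infty$, and let $\mu_1(J)<\mu_2(J)<\dots$ be the Dirichlet eigenvalues of $-\cA$ in $J$. Suppose for the moment that
\begin{equation}\label{H}
\mu_1(J)>0\quad\text{for all }J\in\cJ.
\end{equation}
Then $-\cA$ has a non-negative Dirichlet Green function $G_0^J$ in $J$ with respect to $\rho\,\rd y$, which we extend by zero. A kernel $k$ is identified with the operator $f\mapsto\int_0^\infty k(\cdot,y)f(y)\rho(y)\,\rd y$, and $[k]\in[0,\infty]$ stands for the norm of $|k|$ as an operator in $X$. Thus
\begin{equation}\label{norm1}
[k]=\esssup_{y>0}\frac{\rho(y)}{w(y)}\int_0^\infty|k(x,y)|\,w(x)\,\rd x\qquad\text{if }p=1.
\end{equation}
For $r>0$, the equation $\cA f=rf$ has two positive solutions $\phi_r$ and $\psi_r$, unique up to constant factors, such that $\phi_r/\psi_r$ increases from $0$ to $\infty$; see Lemma~\ref{L3}. We normalize them by $\sigma(\phi_r'\psi_r-\phi_r\psi_r')=1$, set $G_r(x,y):=\phi_r(x\wedge y)\psi_r(x\vee y)$, and denote by $A$ the realization with domain
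\begin{equation}\label{domA}
\dom(A):=\Big\{f\in D_{\max}\,\Big|\,\lim_{x\to0}\frac{f(x)}{\psi_1(x)}=\lim_{x\to\infty}\frac{f(x)}{\phi_1(x)}=0\Big\}.
\end{equation}
All semigroups are strongly continuous. The \emph{angle} $\vt(S)$ of a bounded semigroup $S$ is the supremum of the $\vt\in(0,\pi/2]$ for which $S$ has a bounded holomorphic extension to $\Sigma_\vt:=\{z\ne0\,|\,|\arg z|<\vt\}$, and $\vt(S):=0$ if there is no such $\vt$. The semigroup is \emph{bounded analytic} if $\vt(S)>0$.

\begin{thm}\label{T1}
The following are equivalent:
\begin{itemize}
\item[(a)] some realization of $\cA$ generates a positive bounded analytic semigroup on $X$;
\item[(b)] \eqref{H} holds and
$$
\Lambda:=\sup_{J\in\cJ}\ \mu_1(J)\,[G_0^J]<\infty .
$$
\end{itemize}
In this case $A$ generates the smallest such semigroup, and
\begin{equation}\label{quant}
\frac{\sqrt\Lambda}{16}\le\sup_{\re\lambda>0}\|\lambda(\lambda-A)^{-1}\|\le141\,\Lambda .
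\end{equation}
\end{thm}

Condition (b) says that, uniformly over all intervals, the norm of the Green operator in $X$ is comparable to its largest eigenvalue. The angle depends on the higher eigenvalues as well. For $J=(c,d)\in\cJ$, $\lambda\in\C\setminus(-\infty,0]$, and $r>0$, let
\begin{equation*}
\Delta_\lambda(J):=\prod_{k\ge1}\Big(1+\frac{\lambda}{\mu_k(J)}\Big),\qquad
\Theta_\lambda(J):=\frac{\Delta_{|\lambda|}(J)}{|\Delta_\lambda(J)|}\ge1,
\end{equation*}
and
\begin{equation*}
T_r(J):=r\max\big\{[\chi_{(0,c)}G_r\chi_{(d,\infty)}],\,[\chi_{(d,\infty)}G_r\chi_{(0,c)}]\big\}.
\end{equation*}
Both operators in the last formula have rank one. For $p=1$, the norm of the first is $\int_0^c\phi_rw\,\rd x\cdot\esssup_{(d,\infty)}\psi_r\rho/w$. Finally, define $\vt_*\in[0,\pi/2]$ by
\begin{equation*}
\frac\pi2+\vt_*:=\sup\Big\{\theta\in[0,\pi)\,\Big|\,\inf_{J\in\cJ,\ r>0}|\Delta_{re^{i\theta}}(J)|>0\Big\}.
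\end{equation*}
This number depends neither on $p$ nor on $w$.

\begin{thm}\label{T2}
Assume that some realization of $\cA$ generates a bounded and positive semigroup on $X$. Then \eqref{H} holds and $A$ generates the smallest such semigroup $S$. Its angle is given by
\begin{equation}\label{angle}
\frac\pi2+\vt(S)=\sup\Big\{\theta\in[0,\pi)\,\Big|\,\sup_{J\in\cJ,\ r>0}T_r(J)\,\Theta_{re^{i\theta}}(J)<\infty\Big\}
\end{equation}
and satisfies $\vt(S)\ge\vt_*$.

If $p=1$ and $w=v\rho$ with a positive solution $v$ of $\cA v=0$, then the assumption is fulfilled, $S$ is contractive, and $\vt(S)=\vt_*$.
\end{thm}

Hence $\vt_*$ is the minimum of the angle over all admissible $p$ and $w$, and it is attained in $L_1$. In particular, the angle is $\pi/2$ for all of them if and only if $\vt_*=\pi/2$. This is so for $\Gk$, but it is not a general feature of dimension one.

\begin{thm}\label{T3}
For each $\vt\in[0,\pi/2]$ there is a positive non-decreasing function $\rho$ such that, for $\cA f=\rho^{-1}(\rho f')'$ and $X=L_1((0,\infty),\rho\,\rd x)$, the contraction semigroup $S$ has angle $\vt(S)=\vt$.
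\end{thm}

For $p=1$, the criterion of Theorem~\ref{T1} can be written in terms of integrals. Condition \eqref{H} is equivalent to the existence of a positive solution $v$ of $\cA v=0$, and one may take $v=1$ if $q=0$. Given $v$, set
\begin{equation*}
s(x):=\int_1^x\frac{\rd y}{\sigma v^2},\qquad \rd\fm:=v^2\rho\,\rd x,\qquad h:=\frac{w}{v\rho},
\end{equation*}
and, for $J=(c,d)\in\cJ$,
\begin{equation*}
\delta_J:=\big(s-s(c)\big)\wedge\big(s(d)-s\big),\qquad B(J):=\sup_{t>0}\ t\,\fm\big(\{x\in J\,|\,\delta_J(x)>t\}\big).
\end{equation*}

\begin{cor}\label{C1}
Let $p=1$ and let $v$ be a positive solution of $\cA v=0$.
\begin{itemize}
\item[(c1)] The conditions of Theorem~\ref{T1} hold if and only if there is $C>0$ such that, for all $J=(c,d)\in\cJ$ and a.e.\ $y\in J$,
$$
\int_J\frac{\big(s(x\wedge y)-s(c)\big)\big(s(d)-s(x\vee y)\big)}{s(d)-s(c)}\,h(x)\,\rd\fm(x)\le C\,B(J)\,h(y).
$$
\item[(c2)] $A$ generates a positive contraction semigroup if and only if $h$ agrees a.e.\ with a concave function of $s$.
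\item[(c3)] Let $h=1$. Then $S$ is bounded analytic if and only if there is $C>0$ with
\begin{equation}\label{weak}
\int_J\delta_J\,\rd\fm\le C\,B(J)
\end{equation}
for all $J\in\cJ$. It is analytic if and only if there are $C,\ve>0$ such that \eqref{weak} holds whenever $B(J)\le\ve$.
\end{itemize}
\end{cor}

Part (c2) is the classical description of excessive functions and is included for completeness. Condition \eqref{weak} compares the $L_1$-norm of $\delta_J$ with its weak $L_1$-norm. It decides the analyticity in $L_1((0,\infty),\rd x)$ of the diffusion-growth operator $f\mapsto((Df)'+Vf)'$ whenever $D>0$ and $1/D$, $V/D$ are locally integrable. Indeed, with $E(x):=\exp\int_1^xV/D\,\rd y$, the map $f\mapsto DEf$ leads to (c3) with $s'=E$ and $\rd\fm=\rd x/(DE)$.

For the Bessel operator the outcome is as follows.

\begin{cor}\label{C2}
Let $p=1$, $\kappa\in\R$, $\cA=\Gk$, $\nu:=|1-\kappa|/2$, $\rd\fm:=x^{1+2\nu}\rd x$, and $h:=w/x^{\kappa\vee1}$. Some realization of $\Gk$ generates a bounded and positive semigroup on $X$ if and only if there is $C>0$ such that
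\begin{equation}\label{A1}
\int_Jh\,\rd\fm\le C\,\fm(J)\essinf_Jh,\qquad J\in\cJ.
\end{equation}
In this case $\vt(S)=\pi/2$, and $\dom(A)$ consists of the $f\in D_{\max}$ which, as $x\to0$, satisfy
$$
f(x)=o(1)\ \text{ if }\kappa<1,\qquad f(x)=o(\ln x)\ \text{ if }\kappa=1,\qquad f(x)=o(x^{1-\kappa})\ \text{ if }\kappa>1 .
$$
For $w=x^m$, \eqref{A1} means $(\kappa\wedge1)-2<m\le\kappa\vee1$, and $S$ is contractive if and only if $\kappa\wedge1\le m\le\kappa\vee1$.
\end{cor}

Condition \eqref{A1} is Muckenhoupt's $A_1$-condition. For $\kappa<1$ and $w=x^m$, the resolvent of $A$ is the one found in \cite{GLW}. We thus recover the semigroup of \cite[Theorem~1.1]{GLW}, with a single description of the domain, and see that its range of $m$ is optimal. The value $\kappa=1$ corresponds, under the isometries of \cite[Section~4]{GLW}, to the critical case $(a-1)^2=4b$. Realizations that generate non-positive semigroups are not considered in this paper.

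The proofs rest on one observation. The product of the Green function of $\lambda-\cA$ at $(x,y)$ with $\Delta_\lambda((x,y))$ is, up to a factor independent of $\lambda$, the determinant of a $2\times2$ matrix of Stieltjes functions. Its modulus is therefore comparable to its value at $|\lambda|$. This gives a two-sided bound for the resolvent kernel whose constants depend only on $\arg\lambda$, see Lemma~\ref{L2}. For the sufficiency of (b), we cut the half-line into intervals with first eigenvalue $|\lambda|$ and use a resolvent formula of Krein's type. Coverings adapted to the coefficients in this way are familiar from the work of Otelbaev. We also use Muckenhoupt's form of Hardy's inequality \cite{Muc} and, to pass from an arbitrary realization to $A$, a theorem of Gl\"uck \cite{Glu}. Condition \eqref{weak} compares a mean exit time with a relaxation time; it was suggested by the cutoff criterion for birth and death chains \cite{DSC,DLP}.

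Section~\ref{S2} contains the estimates for Green functions. Theorem~\ref{T1} is proved in Section~\ref{S3}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S4}, and the corollaries in Section~\ref{S5}. An elementary estimate needed for Theorem~\ref{T3} is deferred to the appendix.

\section{Preliminaries}\label{S2}

We start with the two results just mentioned. The first is \cite[Theorems~1 and~2]{Muc}, where the constant is $p^{1/p}(p')^{1/p'}\le2$.

\begin{thm}[\cite{Muc}]\label{TM}
Let $k(x,y)=k_1(x)k_2(y)$ with measurable $k_1$ and $k_2$. Then
$$
[k\chi_{\{x<y\}}]\le2\sup_{z>0}\,[\chi_{(0,z)}k\chi_{(z,\infty)}],\qquad
[k\chi_{\{x>y\}}]\le2\sup_{z>0}\,[\chi_{(z,\infty)}k\chi_{(0,z)}].
$$
\end{thm}

\begin{thm}[{\cite[Theorem~1]{Glu}}]\label{TG}
Let $S$ and $\tilde S$ be semigroups on a complex Banach lattice with $0\le S(t)\le\tilde S(t)$ for $t\ge0$. If $\tilde S$ is analytic, then so is $S$.
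\end{thm}

Next we list standard facts on regular Sturm--Liouville problems; see \cite{Zet}. The eigenvalue $\mu_1(J)$ is continuous in the endpoints, decreases strictly as $J$ grows, and tends to $\infty$ as $J$ shrinks to a point. If $J_1,\dots,J_n$ are disjoint open subintervals of $J$ and $\mu_1^*\le\mu_2^*\le\dots$ is the merged list of their eigenvalues, then the min-max principle gives
\begin{equation}\label{brack}
\mu_k(J)\le\mu_k^*,\qquad k\ge1.
\end{equation}
For $\lambda\in\C$, let $u_\lambda(x,\cdot)$ be the solution of $\cA f=\lambda f$ with $f(x)=0$ and $(\sigma f')(x)=1$. Then $u_\lambda(x,y)=-u_\lambda(y,x)$, and a comparison of initial data shows that
\begin{equation}\label{pl}
u_\lambda(x,y)\,u_\lambda(c,d)=u_\lambda(c,y)\,u_\lambda(x,d)-u_\lambda(c,x)\,u_\lambda(y,d).
\end{equation}
We use $J$ and the pair of its endpoints interchangeably as arguments. The function $\lambda\mapsto u_\lambda(J)$ is entire of order at most $1/2$, and its zeros are the numbers $-\mu_k(J)$, all simple.

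In the rest of this section we assume \eqref{H}. Then $u_0(J)>0$, and Hadamard's theorem yields
\begin{equation}\label{had}
u_\lambda(J)=u_0(J)\,\Delta_\lambda(J).
\end{equation}
With the value $1$ for $x=y$, the functions $\Delta_\lambda(x,y)$ and $\Theta_\lambda(x,y)$ are continuous on $\{0<x\le y\}$. For $\lambda\notin(-\infty,0)$, the Dirichlet Green function of $\lambda-\cA$ in $J=(c,d)$ is the symmetric kernel given by
\begin{equation}\label{green}
G_\lambda^J(x,y)=\frac{u_\lambda(c,x)\,u_\lambda(y,d)}{u_\lambda(J)}=\sum_{k\ge1}\frac{\varphi_k(x)\varphi_k(y)}{\lambda+\mu_k(J)},\qquad c\le x\le y\le d,
\end{equation}
and by zero outside $J\times J$. Here $\varphi_k$ are the real eigenfunctions, normalized in $L_2(J,\rho\,\rd x)$, and the series converges absolutely by Mercer's theorem. Every $f\in\mathcal W$ satisfies
\begin{equation}\label{rep}
f=G_\lambda^J(\lambda f-\cA f)+\frac{f(c)\,u_\lambda(\cdot,d)+f(d)\,u_\lambda(c,\cdot)}{u_\lambda(J)}\quad\text{in }J.
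\end{equation}
In particular, for $r\ge0$ the kernel $G_r^J\ge0$ increases with $J$.

\begin{lem}\label{L1}
Let $\re\lambda\ge0$ and $J=(c,d)\in\cJ$. If $J_1,\dots,J_n$ are as in \eqref{brack}, then
\begin{equation}\label{super}
|\Delta_\lambda(J)|\ge\frac{|1+\lambda/\mu_1(J)|}{|1+\lambda/\mu_1^*|}\prod_{i=1}^n|\Delta_\lambda(J_i)|\ge\prod_{i=1}^n|\Delta_\lambda(J_i)|.
\end{equation}
Moreover, $|G_\lambda^J|\le G_0^J$ and, for $c\le x<y\le d$,
\begin{equation}\label{beta}
u_\lambda(x,y)=\frac{u_\lambda(c,y)\,u_\lambda(x,d)}{u_\lambda(J)}\big(1-\beta_\lambda^J(x,y)\big),\qquad|\beta_\lambda^J(x,y)|\le|\Delta_\lambda(x,y)|^{-2},
\end{equation}
where
$$
\beta_\lambda^J(x,y):=\frac{u_\lambda(c,x)\,u_\lambda(y,d)}{u_\lambda(c,y)\,u_\lambda(x,d)}.
$$
\end{lem}

\begin{proof}
As $\mu\mapsto|1+\lambda/\mu|$ is non-increasing on $(0,\infty)$, \eqref{super} follows from \eqref{brack}. Together with \eqref{had} and \eqref{green}, it gives $|G_\lambda^J|\le G_0^J$. The identity in \eqref{beta} is \eqref{pl}, and for $\lambda=0$ it shows that $0\le\beta_0^J<1$. Finally,
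$$
\beta_\lambda^J(x,y)=\beta_0^J(x,y)\,\frac{\Delta_\lambda(c,x)}{\Delta_\lambda(c,y)}\,\frac{\Delta_\lambda(y,d)}{\Delta_\lambda(x,d)},
$$
and each quotient has modulus at most $|\Delta_\lambda(x,y)|^{-1}$ by \eqref{super}.
\end{proof}

The next lemma is the basic estimate of the paper.

\begin{lem}\label{L2}
Let $\lambda=re^{i\theta}$ with $r>0$ and $|\theta|<\pi$, and set $\tau:=\cos(\theta/2)$. For $J\in\cJ$, $x\le y$ in $J$, $z\in[x,y]$, and $0\le r'\le r$,
\begin{gather}
|G_\lambda^J(x,y)|^2\le\tau^{-2}G_r^J(x,x)\,G_r^J(y,y),\label{cs}\\
\tau^2\,\Theta_\lambda(x,y)\,G_r^J(x,y)\le|G_\lambda^J(x,y)|\le\tau^{-2}\,\Theta_\lambda(x,y)\,G_r^J(x,y),\label{two}\\
\frac{G_0^J(x,y)}{(1+r/\mu_1(J))^{2}}\le\Delta_r(x,y)\,G_r^J(x,y)\le\Delta_{r'}(x,y)\,G_{r'}^J(x,y),\label{mono}\\
\tau\le\frac{\Theta_\lambda(x,y)}{\Theta_\lambda(x,z)\,\Theta_\lambda(z,y)}\le\tau^{-1}.\label{mult}
\end{gather}
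\end{lem}

\begin{proof}
For $\mu>0$, the number $e^{-i\theta/2}(\lambda+\mu)$ has real part $\tau(r+\mu)$ and modulus at most $r+\mu$. Hence
\begin{equation}\label{sc}
\frac{\tau}{r+\mu}\le\re\frac{e^{i\theta/2}}{\lambda+\mu}\le\frac1{|\lambda+\mu|}\le\frac{1}{\tau(r+\mu)}.
\end{equation}
The series in \eqref{green} now gives \eqref{cs}, as well as $\tau\le|G_\lambda^J(z,z)|/G_r^J(z,z)\le\tau^{-1}$. For $x<z<y$, the last inequality with $(x,y)$ in place of $J$ is \eqref{mult}, which is trivial if $z\in\{x,y\}$.

By continuity, it suffices to prove \eqref{two} and \eqref{mono} for $x<y$. Consider the matrix $\mathbf G_\lambda:=(G_\lambda^J(\xi,\eta))_{\xi,\eta\in\{x,y\}}$. By \eqref{pl}, \eqref{had}, and \eqref{green},
\begin{equation}\label{det}
\det\mathbf G_\lambda=u_0(x,y)\,\Delta_\lambda(x,y)\,G_\lambda^J(x,y),
\end{equation}
while the Cauchy--Binet formula reads
$$
\det\mathbf G_\lambda=\sum_{j<k}\frac{\big(\varphi_j(x)\varphi_k(y)-\varphi_k(x)\varphi_j(y)\big)^2}{(\lambda+\mu_j(J))(\lambda+\mu_k(J))}.
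$$
A termwise comparison gives \eqref{mono} and $|\det\mathbf G_\lambda|\le\tau^{-2}\det\mathbf G_r$. Next, write $e^{i\theta/2}\mathbf G_\lambda=P+iQ$ with real symmetric matrices $P$ and $Q$. By \eqref{sc}, $P\ge\tau\mathbf G_r$ as quadratic forms, and $\mathbf G_r$ is positive definite by \eqref{det}. Since $P^{-1/2}QP^{-1/2}$ has real eigenvalues,
$$
|\det\mathbf G_\lambda|=\det P\cdot\big|\det(1+iP^{-1/2}QP^{-1/2})\big|\ge\det P\ge\tau^2\det\mathbf G_r .
$$
In view of \eqref{det}, this proves \eqref{two}.
\end{proof}

We now let $J$ exhaust the half-line. The construction is the classical one of principal solutions.

\begin{lem}\label{L3}
The equation $\cA v=0$ has a positive solution. For $r>0$, the solutions $\phi_r$ and $\psi_r$ described in the introduction exist, and $G_r^J\uparrow G_r$ as $J\uparrow(0,\infty)$. For $\lambda\in\Sigma_\pi$, the kernels $G_\lambda^J$ converge pointwise to a kernel of the form
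$$
G_\lambda(x,y)=\phi_\lambda(x\wedge y)\,\psi_\lambda(x\vee y),
$$
which is holomorphic in $\lambda$ and locally bounded in $(\lambda,x,y)$. It satisfies \eqref{two} and, for $r'>0$, the second inequality in \eqref{mono}.
\end{lem}

\begin{proof}
Let $r\ge0$ and $0<c<1$. The solution $f_c:=u_r(c,\cdot)/u_r(c,1)$ is positive on $(c,\infty)$, and $f_c=f_{1/2}-t(c)u_r(1,\cdot)$ for some $t(c)\in\R$. If $c'<c$, then $f_{c'}(c)>0=f_c(c)$, so that $t(c')>t(c)$. Also, $t$ is bounded above because $f_c(2)>0$. Thus $f_c$ converges as $c\to0$ to a non-trivial non-negative, hence positive, solution $\phi_r$, and
$$
\phi_r(c)/|u_r(1,c)|=t(0+)-t(c)\longrightarrow0\quad\text{as }c\to0.
$$
Consequently $\phi_r/f\to0$ at $0$ for each solution $f$ that is independent of $\phi_r$. We may take $v=\phi_0$. In the same way $u_r(\cdot,d)/u_r(1,d)$ converges as $d\to\infty$ to a positive solution $\psi_r$ with the corresponding property at $\infty$.

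For $r>0$ and $x<y$, \eqref{beta} gives $\phi_r(x)\psi_r(y)\le\Delta_r(x,y)^{-2}\phi_r(y)\psi_r(x)$. Hence $\phi_r$ and $\psi_r$ are independent and $\phi_r/\psi_r$ increases from $0$ to $\infty$. After normalizing the Wronskian, we get $G_r^J\uparrow G_r$ from \eqref{green}.

By \eqref{cs} and Vitali's theorem, $G_\lambda^J$ converges to a locally bounded kernel that is holomorphic in $\lambda\in\Sigma_\pi$, and \eqref{two} and \eqref{mono} pass to the limit as stated. In particular $G_\lambda(1,1)\neq0$. For $1\in J$ and $x\le y$ in $J$ we have $G_\lambda^J(x,y)=\phi^J(x)\psi^J(y)$, where $\phi^J$ and $\psi^J$ are the solutions of $\cA f=\lambda f$ that agree with $G_\lambda^J(\cdot,1)$ on $(c,1)$ and with $G_\lambda^J(1,\cdot)/G_\lambda^J(1,1)$ on $(1,d)$, respectively. Each converges on an interval, hence everywhere, since the solution space is two-dimensional. This gives the product form.
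\end{proof}

We close with two remarks. If $v$ is a non-negative solution of $\cA v=0$, then \eqref{rep} gives $rG_r^Jv\le v$, so that
\begin{equation}\label{exc}
rG_rv\le v,\qquad r>0.
\end{equation}
If $v$ is positive, then $f\mapsto f/v$ is an isometry that amounts to the replacement
\begin{equation}\label{gs}
(\rho,\sigma,q,w)\longmapsto(v^2\rho,\ v^2\sigma,\ 0,\ v^pw).
\end{equation}
It preserves the Dirichlet eigenvalues and maps $A$ and the Green operators to their counterparts. Since the eigenvalues are positive for $q=0$, this also shows that the existence of a positive solution $v$ implies \eqref{H}.

\section{The Minimal Semigroup and its Generator}\label{S3}

We first relate the kernels $G_\lambda$ to the operator $A$ defined by \eqref{domA}.

\begin{lem}\label{L4}
Assume \eqref{H} and $[G_r]<\infty$ for all $r>0$. Then $A$ is densely defined and $(r-A)^{-1}=G_r$ for $r>0$. A sector $\Sigma_\theta$ with $\theta\in(0,\pi)$ lies in the resolvent set of $A$ if and only if $[G_\lambda]$ is locally bounded on it, and then
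\begin{equation}\label{equiv}
\|(\lambda-A)^{-1}\|\le[G_\lambda]\le4\,\|(\lambda-A)^{-1}\|,\qquad\lambda\in\Sigma_\theta.
\end{equation}
\end{lem}

\begin{proof}
\textbf{(i)} Let $g\in X$. As $G_1|g|$ is finite a.e., the integrals in
$$
f(x):=G_1g(x)=\psi_1(x)\int_0^x\phi_1g\rho\,\rd y+\phi_1(x)\int_x^\infty\psi_1g\rho\,\rd y
$$
converge absolutely. Differentiation shows that $f\in D_{\max}$ and $f-\cA f=g$. Moreover,
$$
\frac{f(x)}{\psi_1(x)}=\int_0^\infty\frac{\phi_1}{\psi_1}(x\wedge y)\,\psi_1(y)g(y)\rho(y)\,\rd y\longrightarrow0\quad\text{as }x\to0
$$
by dominated convergence, and likewise $f/\phi_1\to0$ at $\infty$. No non-trivial combination of $\phi_1$ and $\psi_1$ has both properties. Hence $(1-A)^{-1}=G_1$. For $0<r<r'$, the identities
$$
G_r=G_{r'}+(r'-r)G_rG_{r'}=G_{r'}+(r'-r)G_{r'}G_r
$$
follow from those for $G^J$ by monotone convergence. Therefore $(r-A)^{-1}=G_r$ for all $r>0$.

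\smallskip
\noindent\textbf{(ii)} A continuous functional on $X$ has the form $f\mapsto\int fg\,\rd x$ with $g\in L_{1,loc}$. Suppose that it vanishes on $\dom(A)$. Let $J\in\cJ$, and let $k\in L_\infty(J)$ satisfy $\int_Jku\rho\,\rd x=0$ for all solutions $u$ of $\cA u=0$. Then $f:=G_0^Jk$ and $\sigma f'$ vanish at both ends of $J$, so $f\in\dom(A)$ and
$$
0=\int_Jfg\,\rd x=\int_Jk\;G_0^J(g/\rho)\,\rho\,\rd x .
$$
It follows that $G_0^J(g/\rho)$ solves $\cA u=0$ in $J$, that is, $g=0$ in $J$. Thus $\dom(A)$ is dense.

\smallskip
\noindent\textbf{(iii)} For bounded $f$ and $g$ with compact support in $(0,\infty)$, the function $\lambda\mapsto\int(G_\lambda f)gw\,\rd x$ is holomorphic on $\Sigma_\pi$ by Lemma~\ref{L3}. If $[G_\lambda]$ is locally bounded on $\Sigma_\theta$, then $\lambda\mapsto G_\lambda\in\mathcal L(X)$ is therefore a holomorphic extension of the resolvent to $\Sigma_\theta$, and hence is the resolvent; see \cite[Appendices~A and~B]{ABHN}. This gives the first inequality in \eqref{equiv}.

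Conversely, let $\Sigma_\theta$ lie in the resolvent set. By the identity theorem, $(\lambda-A)^{-1}f=G_\lambda f$ for all $f$ as above. The kernels $\chi_{(0,z)}G_\lambda\chi_{(z,\infty)}$ and $\chi_{(z,\infty)}G_\lambda\chi_{(0,z)}$ have rank one. Passing to the modulus does not change their norms, which are at most $\|(\lambda-A)^{-1}\|$. Theorem~\ref{TM} gives the second inequality.
\end{proof}

\begin{lem}\label{L5}
Suppose that a realization $\tilde A$ generates a bounded and positive semigroup $\tilde S$. Then \eqref{H} holds, $\sup_{r>0}r[G_r]<\infty$, and $A$ generates a semigroup $S$ with $0\le S\le\tilde S$. If $\tilde S$ is bounded analytic, then so is $S$.
\end{lem}

\begin{proof}
Let $r>0$, $0\le g\in X$, and $f:=(r-\tilde A)^{-1}g\ge0$. Let $\varphi_1>0$ be the first eigenfunction in $J=(c,d)$. Integration by parts gives
\begin{align*}
\int_Jg\varphi_1\rho\,\rd x&=(r+\mu_1(J))\int_Jf\varphi_1\rho\,\rd x+(\sigma\varphi_1'f)(d)-(\sigma\varphi_1'f)(c)\\
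&\le(r+\mu_1(J))\int_Jf\varphi_1\rho\,\rd x .
\end{align*}
Choosing $g>0$, we find $\mu_1(J)>-r$. So $\mu_1(J)\ge0$ for all $J$, and strict monotonicity yields \eqref{H}. Now \eqref{rep} shows that $f\ge G_r^Jg$ for each $g\ge0$, whence $0\le G_r\le(r-\tilde A)^{-1}$. In particular, $\|(rG_r)^n\|\le\sup_t\|\tilde S(t)\|$ for $n\ge1$. By Lemma~\ref{L4} and the Hille--Yosida theorem, $A$ generates a bounded semigroup $S$, and the exponential formula gives $0\le S\le\tilde S$.

If $\tilde S$ is bounded analytic, then $t\mapsto(\tilde S(nt))_{n\ge1}$ is an analytic semigroup on $\ell_1(\mathbb N;X)$. By Theorem~\ref{TG}, so is $t\mapsto(S(nt))_{n\ge1}$. Hence $\|nt\,S'(nt)\|$ is bounded for $n\ge1$ and $t\in(0,1]$, that is, $\sup_{t>0}\|tAS(t)\|<\infty$. By \cite[Theorem~II.4.6]{EN}, $S$ is bounded analytic.
\end{proof}

The next two propositions give the two inequalities in \eqref{quant}.

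\begin{prop}\label{P1}
Assume \eqref{H}. Then $|\lambda|\,[G_\lambda]\le141\,\Lambda$ for $\re\lambda>0$.
\end{prop}

\begin{proof}
Let $r:=|\lambda|$ and $I=(c,d)\in\cJ$. By Fatou's lemma, it suffices to estimate $G_\lambda^I$.

\smallskip
\noindent\textbf{(i)} Working from left to right, choose $c=z_0<\dots<z_N=d$ such that the intervals $I_j:=(z_{j-1},z_j)$ satisfy
$$
\mu_1(I_j)=r\quad\text{for }j<N,\qquad\mu_1(I_N)\ge r .
$$
The procedure stops, since $2^{N-1}\le\Delta_r(I)$ by \eqref{super}. For $0<j<N$, let $e_j^\lambda$ be the continuous function on $\bar I$ that solves $\cA e=\lambda e$ in each $I_k$, equals $1$ at $z_j$, and vanishes at the other nodes. It vanishes outside $U_j:=(z_{j-1},z_{j+1})$, and it is given by $u_\lambda(z_{j-1},\cdot)/u_\lambda(I_j)$ on $I_j$ and by $u_\lambda(\cdot,z_{j+1})/u_\lambda(I_{j+1})$ on $I_{j+1}$. Hence $|e_j^\lambda|\le e_j^0$ by \eqref{super}. For $J=(z_i,z_l)$ and $x,y\in J$,
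\begin{equation}\label{krein}
G_\lambda^J(x,y)=\sum_{i<j\le l}G_\lambda^{I_j}(x,y)+\sum_{i<j,k<l}e_j^\lambda(x)\,G_\lambda^J(z_j,z_k)\,e_k^\lambda(y).
\end{equation}
Indeed, the difference between $G_\lambda^J$ and the first sum is continuous and solves $\cA e=\lambda e$ in each variable on each $I_j\subset J$, so it is determined by its values at pairs of nodes. Formula \eqref{krein} also holds for $\lambda=0$, and then all its terms are non-negative.

\smallskip
\noindent\textbf{(ii)} Let $0<j\le k<N$ and $J:=J_{jk}:=J_{kj}:=(z_{j-1},z_{k+1})$. We apply \eqref{beta}, for the interval $I$, to the three factors in $G_\lambda^J(z_j,z_k)=u_\lambda(I_j)u_\lambda(I_{k+1})/u_\lambda(J)$ and obtain
$$
G_\lambda^J(z_j,z_k)=G_\lambda^I(z_j,z_k)\,\frac{\big(1-\beta_\lambda^I(I_j)\big)\big(1-\beta_\lambda^I(I_{k+1})\big)}{1-\beta_\lambda^I(J)}.
$$
On an interval with $\mu_1\le r$ one has $|\Delta_\lambda|\ge|1+\lambda/r|\ge\sqrt2$, and $\beta_\lambda^I(I_N)=0$. Thus the three values of $\beta_\lambda^I$ have modulus at most $1/2$, and
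$$
|G_\lambda^I(z_j,z_k)|\le6\,|G_\lambda^J(z_j,z_k)|=6\,G_0^J(z_j,z_k)\,\frac{|\Delta_\lambda(I_j)\,\Delta_\lambda(I_{k+1})|}{|\Delta_\lambda(J)|}.
$$
We use the first inequality in \eqref{super} for $I_j,\dots,I_{k+1}$. Here $\mu_1^*=r$, and each of the $k-j$ inner intervals contributes at least $\sqrt2$. Therefore
$$
|\Delta_\lambda(J)|\ge\frac{r}{2\mu_1(J)}\,2^{(k-j)/2}\,|\Delta_\lambda(I_j)\,\Delta_\lambda(I_{k+1})|,
$$
and we arrive at
\begin{equation}\label{node}
r\,|G_\lambda^I(z_j,z_k)|\le12\cdot2^{-|j-k|/2}\,\mu_1(J_{jk})\,G_0^{J_{jk}}(z_j,z_k).
\end{equation}
By symmetry, this holds for $j>k$ as well.

\smallskip
\noindent\textbf{(iii)} We insert \eqref{node} and $|G_\lambda^{I_j}|\le G_0^{I_j}$ in \eqref{krein} for $I$. Since \eqref{krein} for $\lambda=0$ gives $e_j^0(x)G_0^{J_{jk}}(z_j,z_k)e_k^0(y)\le G_0^{J_{jk}}(x,y)$, we find
$$
r\,|G_\lambda^I|\le\sum_j\mu_1(I_j)\,G_0^{I_j}+12\sum_{j,k}2^{-|j-k|/2}\,\mu_1(J_{jk})\,\chi_{U_j}G_0^{J_{jk}}\chi_{U_k}.
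$$
The first sum is block diagonal, so its norm in $X$ is at most $\Lambda$. In the second, fix $n=k-j$ and the parity of $j$. The sets $U_j$ that occur are then disjoint, and so are the sets $U_k$. This part of the sum thus has norm at most $2^{-|n|/2}\Lambda$. Altogether,
$$
r\,[G_\lambda^I]\le\Lambda\Big(1+24\sum_{n\in\mathbb Z}2^{-|n|/2}\Big)=\big(73+48\sqrt2\big)\Lambda\le141\,\Lambda,
$$
as claimed.
\end{proof}

\begin{prop}\label{P2}
Under the assumptions of Lemma~\ref{L4}, suppose that $A$ generates a bounded analytic semigroup, and set $M:=\sup_{\re\lambda>0}\|\lambda(\lambda-A)^{-1}\|$. Then $\Lambda\le256M^2$.
\end{prop}

\begin{proof}
Note that $M\ge1$. Given $J\in\cJ$, let
$$
t:=\frac{\mu_1(J)}{2M},\qquad\lambda:=it-\frac{t}{2M},\qquad r:=|\lambda|.
$$
Neumann series centered on the imaginary axis show that $\Sigma_{\pi/2+\arctan(1/M)}$ lies in the resolvent set and that $\|(\lambda-A)^{-1}\|\le2M/t$. Furthermore, $r\le\mu_1(J)$, $\arg\lambda<2\pi/3$, and
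$$
r^2\le2t^2=-2\mu_1(J)\re\lambda .
$$
The last inequality implies $|1+\lambda/\mu|\le1$ for $\mu\ge\mu_1(J)$. Hence $|\Delta_\lambda(x,y)|\le1$ for $x\le y$ in $J$, and \eqref{two} and \eqref{mono} give
$$
|G_\lambda(x,y)|\ge\tfrac14\Delta_r(x,y)\,G_r(x,y)\ge\tfrac14\Delta_r(x,y)\,G_r^J(x,y)\ge\tfrac1{16}G_0^J(x,y).
$$
By \eqref{equiv}, $[G_0^J]\le128M/t=256M^2/\mu_1(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assume (b). By Proposition~\ref{P1} and Lemma~\ref{L4}, $A$ is densely defined and satisfies the upper bound in \eqref{quant}. It therefore generates a bounded analytic semigroup \cite[Section~3.7]{ABHN}, which is positive because $G_r\ge0$. Assume (a). By Lemma~\ref{L5}, \eqref{H} holds and $A$ generates a bounded analytic semigroup that is dominated by the given one. Proposition~\ref{P2} yields (b) and the lower bound in \eqref{quant}.
\end{proof}

\section{The Angle of Analyticity}\label{S4}

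The first assertion of Theorem~\ref{T2} is contained in Lemma~\ref{L5}. By Lemma~\ref{L4} and the resolvent characterization of the angle \cite[Section~3.7]{ABHN},
\begin{equation}\label{ang0}
\frac\pi2+\vt(S)=\sup\Big\{\theta\in(0,\pi)\,\Big|\,\sup_{\lambda\in\Sigma_\theta}|\lambda|\,[G_\lambda]<\infty\Big\}.
\end{equation}
The other assertions are proved in the next three propositions. Constants $C$ may depend on the angles involved, but not on $r$ or on any interval.

\begin{prop}\label{P3}
Under the assumption of Theorem~\ref{T2}, formula \eqref{angle} holds.
\end{prop}

\begin{proof}
Let $\lambda=re^{i\theta}$, $\tau=\cos(\theta/2)$, and $x<c<d<y$. By \eqref{two}, \eqref{mult}, and $\Theta_\lambda\ge1$,
$$
|G_\lambda(x,y)|\ge\tau^4\,\Theta_\lambda(c,d)\,G_r(x,y).
$$
Hence $T_r(J)\Theta_\lambda(J)\le\tau^{-4}r[G_\lambda]$, and \eqref{ang0} gives the inequality ``$\le$'' in \eqref{angle}.

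Conversely, let $0<\theta<\theta'<\pi$, write $\Theta:=\Theta_{re^{i\theta'}}$, and suppose that
\begin{equation}\label{TT}
T_r(c,d)\,\Theta(c,d)\le C
\end{equation}
for all $r>0$ and $c<d$. Since $r[G_r]$ is bounded, we may allow $c=d$. We have
$$
\Theta_{re^{i\theta}}(J)^{-2}=\prod_{k\ge1}\Big(1-\frac{4r\mu_k(J)}{(r+\mu_k(J))^2}\sin^2\frac\theta2\Big).
$$
Put $\gamma:=\sin^2(\theta/2)/\sin^2(\theta'/2)<1$. The inequality $(1-t)^\gamma\le1-\gamma t$ shows that $\Theta_\lambda\le\Theta^\gamma$ for $\lambda\in\Sigma_\theta$ with $|\lambda|=r$. Fix $z>0$ and, for integers $j,k\ge0$, set
$$
E_j:=\{x<z\,|\,2^j\le\Theta(x,z)<2^{j+1}\},\qquad F_k:=\{y>z\,|\,2^k\le\Theta(z,y)<2^{k+1}\}.
$$
By \eqref{two} and \eqref{mult}, $|G_\lambda|\le C\,2^{\gamma(j+k)}G_r$ on $E_j\times F_k$. If this set is not empty, let $c:=\sup E_j$ and $d:=\inf F_k$. Continuity and \eqref{mult} give $\Theta(c,d)\ge\cos(\theta'/2)\,2^{j+k}$, so $r[\chi_{E_j}G_r\chi_{F_k}]\le C\,2^{-j-k}$ by \eqref{TT}. Therefore
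$$
r\,[\chi_{(0,z)}G_\lambda\chi_{(z,\infty)}]\le C\sum_{j,k\ge0}2^{-(1-\gamma)(j+k)}\le C,
$$
uniformly in $z$. The same bound holds with $(0,z)$ and $(z,\infty)$ interchanged. By Theorem~\ref{TM}, $|\lambda|[G_\lambda]$ is bounded on $\Sigma_\theta$, and \eqref{ang0} completes the proof.
\end{proof}

\begin{prop}\label{P4}
Assume \eqref{H} and let $0<\theta<\pi/2+\vt_*$. There are $C,\eta>0$ such that $|G_\lambda|\le C\,G_{\eta|\lambda|}$ for $\lambda\in\Sigma_\theta$. In particular, $\vt(S)\ge\vt_*$ under the assumption of Theorem~\ref{T2}.
\end{prop}

\begin{proof}
For fixed $|\lambda|$, the modulus $|\Delta_\lambda(J)|$ decreases with $|\arg\lambda|$. So there are $\theta'\in(\theta,\pi)$ and $\ve\in(0,1)$ such that the harmonic function $\lambda\mapsto\ln(|\Delta_\lambda(J)|/\ve)$ is non-negative on $\Sigma_{\theta'}$ for all $J\in\cJ$. Harnack's inequality and scaling provide $\gamma=\gamma(\theta,\theta')\in(0,1)$ with
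\begin{equation}\label{har}
|\Delta_\lambda(J)|\ge\ve\,\Delta_r(J)^\gamma,\qquad\lambda\in\Sigma_\theta,\quad r:=|\lambda|,\quad J\in\cJ.
\end{equation}
Set $L:=1/(\ve\cos(\theta/2))$ and $R:=L^{2/\gamma}$, and choose $\eta\in(0,1)$ such that
$$
1+\eta t\le(1+t)^{\gamma/2},\qquad0\le t\le R .
$$
Cut $J$ into consecutive intervals $J_1,\dots,J_n$ with $\mu_1(J_i)=r/R$ for $i<n$ and $\mu_1(J_n)\ge r/R$. Then $P:=\prod_i\Delta_r(J_i)\ge R^{n-1}$. Using in turn \eqref{mult} with \eqref{har}, the choice of $R$, and that of $\eta$, we get
$$
\Theta_\lambda(J)\le L^nP^{1-\gamma}\le L\,P^{1-\gamma/2}\le L\prod_{i=1}^n\frac{\Delta_r(J_i)}{\Delta_{\eta r}(J_i)}\le L\,\frac{\Delta_r(J)}{\Delta_{\eta r}(J)}.
$$
The last step follows from \eqref{brack}, because $t\mapsto(1+t)/(1+\eta t)$ is increasing. Taking $J=(x,y)$, we infer from \eqref{two} and \eqref{mono} that
$$
|G_\lambda(x,y)|\le C\,\frac{\Delta_r(x,y)\,G_r(x,y)}{\Delta_{\eta r}(x,y)}\le C\,G_{\eta r}(x,y).
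$$
The last assertion now follows from \eqref{ang0} and the boundedness of $r[G_r]$.
\end{proof}

\begin{prop}\label{P5}
Let $p=1$ and $w=v\rho$, where $v>0$ and $\cA v=0$. Then $A$ generates a positive contraction semigroup $S$, and $\vt(S)=\vt_*$.
\end{prop}

\begin{proof}
By \eqref{gs} we may assume $q=0$, $v=1$, and $w=\rho$. Then $r[G_r]\le1$ by \eqref{norm1} and \eqref{exc}, so Lemma~\ref{L4} and the Hille--Yosida theorem give the first assertion. In view of Proposition~\ref{P4}, it remains to show that $\theta\le\pi/2+\vt_*$ whenever $0<\theta<\theta'<\pi/2+\vt(S)$.

Let $J=(c,d)\in\cJ$ and $\lambda\in\Sigma_{\theta'}$. From \eqref{two} and $G^J_{|\lambda|}\le G_{|\lambda|}$ we get $|G_\lambda^J|\le C|G_\lambda|$. As $G_\lambda^J$ is symmetric and continuous, \eqref{norm1} and \eqref{ang0} yield
$$
|\lambda|\int_J|G_\lambda^J(x,y)|\,\rho(y)\,\rd y\le C,\qquad x\in J .
$$
Since $u_0(x,y)=\int_x^y\sigma^{-1}\,\rd z$, the function $e:=u_0(c,\cdot)/u_0(J)$ takes values in $[0,1]$ on $J$. By \eqref{rep}, $u_\lambda(c,\cdot)/u_\lambda(J)=e-\lambda G_\lambda^Je$. Thus $|u_\lambda(c,x)|\le C|u_\lambda(J)|$ for $x\in J$, and similarly $|u_\lambda(x,d)|\le C|u_\lambda(J)|$. These bounds hold for every interval, and combining them gives $C_1\ge1$ with
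\begin{equation}\label{sub}
|u_\lambda(J')|\le C_1|u_\lambda(J)|\qquad\text{for }J'\subset J\text{ in }\cJ,\quad\lambda\in\Sigma_{\theta'}.
\end{equation}

Now fix $r>0$ and cut $J$ into consecutive intervals $J_1,\dots,J_n$ with $\Delta_{2r}(J_i)=3/2$ for $i<n$ and $\Delta_{2r}(J_n)\le3/2$. By \eqref{super},
\begin{equation}\label{count}
(3/2)^{n-1}\le\Delta_{2r}(J)\le\Delta_r(J)^2 .
\end{equation}
The Taylor coefficients of $\Delta_\lambda(J_i)$ are non-negative, so $|\Delta_\lambda(J_i)-1|\le1/2$ for $|\lambda|\le2r$. On $\Omega:=\Sigma_{\theta'}\cap\{|\lambda|<2r\}$, \eqref{sub} therefore gives
$$
u_0(J)=\sum_{i=1}^nu_0(J_i)\le2\sum_{i=1}^n|u_\lambda(J_i)|\le2C_1n\,|u_\lambda(J)| .
$$
In other words, the harmonic function $\ln(2C_1n|\Delta_\lambda(J)|)$ is non-negative on $\Omega$. Harnack's inequality and \eqref{count} provide $\gamma=\gamma(\theta,\theta')>0$ such that
$$
|\Delta_{re^{i\theta}}(J)|\ge\frac{\Delta_r(J)^\gamma}{2C_1n}\ge\frac{(3/2)^{\gamma(n-1)/2}}{2C_1n}.
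$$
The right-hand side has a positive lower bound independent of $n$. Hence $\theta\le\pi/2+\vt_*$.
\end{proof}

This completes the proof of Theorem~\ref{T2}. To prescribe the angle, we take a step function $\rho$ whose jumps are so large that $\Delta_\lambda(J)$ essentially factorizes over the steps.

\begin{proof}[Proof of Theorem~\ref{T3}]
By Proposition~\ref{P5}, we have to find $\rho=\sigma$ such that $\vt_*=\vt$. For $\rho=1$, $\Delta_\lambda(J)=\sinh(\sqrt\lambda|J|)/(\sqrt\lambda|J|)$, and $\vt_*=\pi/2$. For $\rho=e^x$,
$$
\Delta_\lambda(J)=\frac{\sinh\big(\sqrt{\lambda+1/4}\,|J|\big)}{2\sqrt{\lambda+1/4}\,\sinh(|J|/2)} .
$$
Each ray in the open left half-plane contains points with $\re\sqrt{\lambda+1/4}<1/2$, and letting $|J|\to\infty$ shows that $\vt_*=0$.

Let now $0<\vt<\pi/2$ and $\gamma:=\pi/(\pi+2\vt)\in(1/2,1)$. For $k\ge1$ with binary expansion $k=\sum_{j\ge0}b_j2^j$, set
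\begin{equation}\label{vdc}
\xi_k:=\sum_{j\ge0}b_j2^{-j-1},\qquad\ell_k:=\xi_k^{-1/(2\gamma)}.
\end{equation}
Thus $(\xi_k)$ is the van der Corput sequence, and $1\le\ell_k\le2k$. Let $x_0:=0$, $x_k:=x_{k-1}+\ell_k$, and
$$
\rho:=2^{k^2}\quad\text{on }(x_{k-1},x_k].
$$
Fix $\theta\in(0,\pi)$ and let $\lambda=re^{i\theta}$, $\zeta:=\sqrt\lambda$, $\ve:=1\wedge\sqrt r$, and $t_k:=\tanh(\zeta\ell_k)$. Since $\arg\zeta=\theta/2<\pi/2$, there is $C_0=C_0(\theta)\ge1$ such that
\begin{equation}\label{tanh}
\frac{\ve}{C_0}\le|t_k|\le C_0(1\wedge2k\ve),\qquad\Big|\frac{\sinh(\zeta l)}{\zeta l}\Big|\ge\frac1{C_0}\quad\text{for }l>0 .
\end{equation}
Choose $k_0\ge2$ with $\sum_{k>k_0}16C_0^2k4^{-k}\le1/2$. Let $j\ge k_0$, $u:=u_\lambda(x_{j-1},\cdot)$, and $y_k:=u'(x_k-)/(\zeta u(x_k))$ for $k\ge j$. Then $u(x_j)=2^{-j^2}\sinh(\zeta\ell_j)/\zeta$ and $y_j=1/t_j$. For $k>j$, the continuity of $\rho u'$ gives
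$$
u(x_k)=u(x_{k-1})\cosh(\zeta\ell_k)(1+\alpha_k),\qquad y_k=\frac{2^{1-2k}y_{k-1}+t_k}{1+\alpha_k},
$$
where $\alpha_k:=2^{1-2k}y_{k-1}t_k$. By \eqref{tanh} and induction, $|\alpha_k|\le16C_0^2k4^{-k}$ and $|y_k|\le4C_0/\ve$. So the partial products of $|1+\alpha_k|$ lie in $[1/2,2]$. Dividing the resulting formula for $u(x_n)$ by its limit as $r\to0$, we obtain
\begin{equation}\label{prod}
|\Delta_\lambda(x_{j-1},x_n)|=\omega\,\Big|\frac{\sinh(\zeta\ell_j)}{\zeta\ell_j}\Big|\prod_{k=j+1}^n|\cosh(\zeta\ell_k)|\quad\text{with }\ \frac14\le\omega\le4
\end{equation}
for $n\ge j\ge k_0$.

If $\gamma\theta>\pi/2$, then \eqref{prod} and Lemma~\ref{LA} show that $\inf_{J,r}|\Delta_\lambda(J)|=0$. Let $\gamma\theta<\pi/2$. Any $J\in\cJ$ can be cut into at most $k_0+2$ intervals $J_i$, each of which is either as in \eqref{prod} or contained in a single step. By Lemma~\ref{LA} and \eqref{tanh}, the numbers $|\Delta_\lambda(J_i)|$ have a positive lower bound independent of $J$ and $r$. So has $|\Delta_\lambda(J)|$, because \eqref{super} and \eqref{mult} give
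$$
|\Delta_\lambda(J)|=\frac{\Delta_r(J)}{\Theta_\lambda(J)}\ge\cos^{k_0+1}(\theta/2)\prod_i|\Delta_\lambda(J_i)|.
$$
Consequently $\pi/2+\vt_*=\pi/(2\gamma)=\pi/2+\vt$.
\end{proof}

\section{Explicit Criteria}\label{S5}

\begin{proof}[Proof of Corollary~\ref{C1}]
By \eqref{gs} we may assume $q=0$ and $v=1$, so that $X=L_1((0,\infty),h\,\rd\fm)$ and $u_0(x,y)=s(y)-s(x)$.

\smallskip
\noindent\textbf{(c1)} The quotient in the statement is $G_0^J(x,y)$. By \eqref{norm1} it suffices to recall the classical bound, going back to Kac and Krein,
\begin{equation}\label{KK}
\frac1{4B(J)}\le\mu_1(J)\le\frac2{B(J)} .
\end{equation}
For $0<t<\max_J\delta_J$, the function $f:=\delta_J\wedge t$ satisfies $\int_J\sigma|f'|^2\rd x=2t$ and $\int_Jf^2\rd\fm\ge t^2\fm(\{\delta_J>t\})$, which gives the upper bound. Let $z$ be the maximum point of $\delta_J$. If $f(c)=0$, then Theorem~\ref{TM} with exponent $2$ gives
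$$
\int_c^z|f|^2\,\rd\fm\le4\sup_{c<x<z}\big\{\delta_J(x)\,\fm((x,z))\big\}\int_c^z\sigma|f'|^2\,\rd x\le4B(J)\int_c^z\sigma|f'|^2\,\rd x .
$$
Adding the analogous estimate on $(z,d)$ yields the lower bound.

\smallskip
\noindent\textbf{(c2)} By Lemmas~\ref{L4} and~\ref{L5} and by \eqref{norm1}, $A$ generates a positive contraction semigroup if and only if $h_r:=rG_rh\le h$ a.e.\ for all $r>0$. If $h$ is concave in $s$ and $y>0$, then there is an affine function $\tilde v\ge h$ of $s$ with $\tilde v(y)=h(y)$, and \eqref{exc} gives $h_r(y)\le\tilde v(y)=h(y)$.

Conversely, if $h_r\le h$, then $\cA h_r=r(h_r-h)\le0$, so $h_r$ is concave in $s$. Moreover, $h_{r'}-h_r=(r'-r)G_{r'}(h-h_r)\ge0$ for $r'>r$, and
$$
\int_0^\infty h_rf\,\rd\fm=\int_0^\infty h\,rG_rf\,\rd\fm\longrightarrow\int_0^\infty hf\,\rd\fm\quad\text{as }r\to\infty
$$
for $f\in X$. Thus $h$ is a.e.\ an increasing limit of concave functions of $s$.

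\smallskip
\noindent\textbf{(c3)} One has $G_0^J(x,y)\le\delta_J(x)$ for $x,y\in J$, and $G_0^J(x,z)=\delta_J(x)/2$. Hence
\begin{equation}\label{tors}
\frac12\int_J\delta_J\,\rd\fm\le[G_0^J]\le\int_J\delta_J\,\rd\fm,
\end{equation}
and the first assertion follows from Theorem~\ref{T1} and \eqref{KK}.

Next, $S$ is analytic if and only if $A-\omega$ generates a bounded analytic semigroup for some $\omega>0$. By Lemma~\ref{L4}, $A-\omega$ is the realization \eqref{domA} of $\cA-\omega$. So, by Theorem~\ref{T1}, $S$ is analytic if and only if
$$
\Lambda_\omega:=\sup_{J\in\cJ}\,(\mu_1(J)+\omega)[G_\omega^J]<\infty\quad\text{for some }\omega>0.
$$
If this holds and $\mu_1(J)\ge2\omega\Lambda_\omega$, then $G_0^J=\sum_{n\ge0}\omega^n(G_\omega^J)^{n+1}$ gives $\mu_1(J)[G_0^J]\le2\Lambda_\omega$. Conversely, suppose that $\mu_1(J)[G_0^J]\le C$ whenever $\mu_1(J)\ge\mu_0>0$. Using $G_1^J\le G_0^J$ for these intervals and $[G_1^J]\le[G_1]\le1$ for the others, we find $\Lambda_1\le\max\{C(1+1/\mu_0),\mu_0+1\}$. The second assertion now follows from \eqref{KK} and \eqref{tors}.
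\end{proof}

For the Bessel operator, the domination in Proposition~\ref{P4} can be read off from the explicit kernel.

\begin{proof}[Proof of Corollary~\ref{C2}]
For $\kappa<1$, the transformation \eqref{gs} with $v=x^{1-\kappa}$ turns $\Gk$ into $\mathcal G_{2-\kappa}$. It preserves $\nu$, $\fm$, and $h$, and it matches the stated conditions at $0$. We may thus assume $\kappa=1+2\nu$. In terms of the modified Bessel functions,
$$
G_\lambda(x,y)=(xy)^{-\nu}I_\nu(\sqrt\lambda\,x)\,K_\nu(\sqrt\lambda\,y),\qquad x\le y .
$$
The integral representations \cite[9.6.18 and 9.6.24]{AS} give $|I_\nu(z)|\le(|z|/\re z)^\nu I_\nu(\re z)$ and $|K_\nu(z)|\le K_\nu(\re z)$ for $\re z>0$. They also show that $t^{-\nu}I_\nu(t)$ increases and $t^{-\nu}K_\nu(t)$ decreases on $(0,\infty)$. In particular,
\begin{equation}\label{bes}
|G_{re^{i\theta}}|\le\tau^{-\nu}G_{\tau^2r},\qquad\tau=\cos(\theta/2),\quad|\theta|<\pi .
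\end{equation}

Assume \eqref{A1}. By approximation with rational endpoints, a.e.\ $y$ satisfies $\int_Jh\,\rd\fm\le C\fm(J)h(y)$ for all bounded open intervals $J\subset(0,\infty)$ containing $y$. The non-empty superlevel sets of $G_r(\cdot,y)$ are such intervals. Integrating over the levels and using \eqref{exc}, we get $rG_rh(y)\le Ch(y)\,rG_r1(y)\le Ch(y)$, that is, $r[G_r]\le C$. By \eqref{bes} and Lemma~\ref{L4}, $A$ generates a positive bounded analytic semigroup of angle $\pi/2$.

Conversely, if a realization generates a bounded and positive semigroup, then $rG_rh\le Ch$ a.e.\ for all $r>0$ by Lemma~\ref{L5}. The behavior of $I_\nu$ and $K_\nu$ at $0$ and $\infty$ \cite[Sections~9.6 and~9.7]{AS} provides $\ve>0$ with
$$
t^{-\nu}I_\nu(t)\,(t+1)^{-\nu}K_\nu(t+1)\ge\ve\,(t+1)^{-\kappa},\qquad t>0 .
$$
Given $J=(c,d)$, take $r:=|J|^{-2}$ and $t:=c/|J|$. Then
$$
rG_r(x,y)\ge rG_r(c,d)\ge\frac{\ve}{|J|\,d^\kappa}\ge\frac{\ve}{(\kappa+1)\,\fm(J)},\qquad x,y\in J,
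$$
and \eqref{A1} follows.

As for the domain, the stated condition means $f/\psi_1\to0$ at $0$, since $\psi_1=x^{-\nu}K_\nu(x)$. If $f\in D_{\max}$ satisfies it, then $f-G_1(f-\cA f)\in X$ is a multiple of $\phi_1=x^{-\nu}I_\nu(x)$. But $\phi_1$ grows exponentially, whereas \eqref{A1} bounds $x^{\kappa+1}h(x)$ from below on $(2,\infty)$. So $\phi_1\notin X$, and $f\in\dom(A)$.

Finally, let $h=x^\beta$, where $\beta=m-(\kappa\vee1)$ in the original parameters. Direct integration shows that \eqref{A1} holds if $-2-2\nu<\beta\le0$, and letting $c\to0$ shows that it fails otherwise. By Corollary~\ref{C1}~(c2), $S$ is contractive if and only if $(x^{1+2\nu}h')'\le0$, that is, $-2\nu\le\beta\le0$. These are the stated ranges.
\end{proof}

\appendix

\section{Estimates for Certain Products}

\begin{lem}\label{LA}
Let $\gamma\in(1/2,1)$, $\theta\in(0,\pi)$, and let $\ell_k$ be given by \eqref{vdc}. For $r>0$ and $1\le j\le n$, set
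$$
\Pi_{j,n}(r):=\prod_{k=j}^n\big|\cosh\big(\sqrt r\,e^{i\theta/2}\ell_k\big)\big| .
$$
If $\gamma\theta<\pi/2$, then $\inf_{j,n,r}\Pi_{j,n}(r)>0$. If $\gamma\theta>\pi/2$, then there is $r>0$ such that $\inf_n\Pi_{j,n}(r)=0$ for every $j$.
\end{lem}

\begin{proof}
\textbf{(i)} With $L:=r^{-\gamma}$ we have
$$
\ln\Pi_{j,n}(r)=\sum_{k=j}^nF(L\xi_k),\qquad F(t):=\ln\big|\cosh\big(e^{i\theta/2}t^{-1/(2\gamma)}\big)\big| .
$$
The function $F$ is smooth on $(0,\infty)$, tends to $\infty$ at $0$, and satisfies $|F(t)|\le Ct^{-1/(2\gamma)}$. Its derivative is integrable near $\infty$. The product expansion of $\cosh$ gives
$$
F(t)=\sum_{l\ge1}f\big((\pi l-\pi/2)^{2\gamma}t\big),\qquad f(t):=\ln\big|1+e^{i\theta}t^{-1/\gamma}\big| .
$$
Since $1/2<\gamma<1$, $f$ is integrable and the series converges in $L_1((0,\infty))$. By scaling and analytic continuation, $\int_0^\infty\ln(1+\lambda t^{-1/\gamma})\,\rd t$ is a positive multiple of $\lambda^\gamma$ for $\lambda\in\Sigma_\pi$. Hence $\int_0^\infty f\,\rd t$ and $\int_0^\infty F\,\rd t$ have the sign of $\cos(\gamma\theta)$.

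\smallskip
\noindent\textbf{(ii)} Let $\gamma\theta>\pi/2$, and choose $L$ with $\int_0^LF\,\rd t<0$. If $N$ is a power of $2$, then $\{\xi_1,\dots,\xi_{N-1}\}=\{1/N,\dots,(N-1)/N\}$. By dominated convergence,
$$
\frac1N\ln\Pi_{1,N-1}(r)\longrightarrow\frac1L\int_0^LF\,\rd t<0 .
$$
As no factor vanishes, $\Pi_{j,N-1}(r)\to0$ for every $j$.

\smallskip
\noindent\textbf{(iii)} Let $\gamma\theta<\pi/2$. The function $f$ is positive near $0$ and changes sign at most once. So $\int_0^Lf\,\rd t>0$, and hence $\int_0^LF\,\rd t>0$, for all $L\in(0,\infty]$. Fix $L_0>0$ with $F\ge0$ on $(0,L_0]$. If $L\le L_0$, then $\Pi_{j,n}(r)\ge1$, so let $L>L_0$. There are $\ve,R>0$, independent of such $L$, with
$$
\int_0^L(F\wedge R)\,\rd t\ge\ve .
$$
Both $F\wedge R$ and $F^-:=\max\{-F,0\}$ have bounded variation on $(0,\infty)$.

Let $N$ be a power of $2$ and let $W$ be a set of $N$ consecutive positive integers. Since $W$ meets each residue class modulo $N$ once, each interval $[l/N,(l+1)/N)$ with $0\le l<N$ contains exactly one $\xi_k$ with $k\in W$. Thus, for $\Phi$ of bounded variation,
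\begin{equation}\label{kok}
\Big|\sum_{k\in W}\Phi(L\xi_k)-\frac NL\int_0^L\Phi\,\rd t\Big|\le\Var\Phi .
\end{equation}
Take the smallest $N\in\{1,2,4,\dots\}$ with $\ve N/L\ge\Var(F\wedge R)$. Then $N/L$ is bounded independently of $L>L_0$, and \eqref{kok} gives
$$
\sum_{k\in W}F(L\xi_k)\ge0,\qquad\sum_{k\in W}F^-(L\xi_k)\le C .
$$
The set $\{j,\dots,n\}$ is a disjoint union of such sets $W$ and of a subset of one more. Therefore $\ln\Pi_{j,n}(r)\ge-C$.
\end{proof}

\end{document}
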